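\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{prethm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Covers and Splitting Complexes of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite cover of surfaces induces a quasi-isometric embedding of curve complexes. We show that the corresponding statement fails for the free splitting and cyclic splitting complexes of free groups. We then define a hyperbolic $Out(F_n)$-complex for which it holds, with constants linear in the index. The linear bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma' \to \Sigma$ be a finite cover of hyperbolic surfaces. Disjoint curves have disjoint preimages, so lifting gives a coarsely Lipschitz map $\mathcal C(\Sigma) \to \mathcal C(\Sigma')$ of curve complexes. The reverse inequality is due to Rafi and Schleimer \cite{RS}.

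\begin{prethm}[Rafi-Schleimer]
The map $\mathcal C(\Sigma) \to \mathcal C(\Sigma')$ is a quasi-isometric embedding, with constants depending only on $\Sigma$ and the degree.
\end{prethm}

Tang \cite{Tang} gave a second proof, and Aougab, Patel and Taylor \cite{APT} made the constants effective. Futer and Schleimer \cite{FuS} proved a version for arc complexes when both surfaces have one puncture.

Let $F$ be a free group of rank $n \geq 3$. There are several hyperbolic substitutes for the curve complex on which $Out(F)$ acts. Among them are the free splitting complex $FS(F)$ of \cite{HM}, the cyclic splitting complex $FZ(F)$ of \cite{Mann}, and the free factor complex $FF(F)$ of \cite{BF}. A splitting of $F$ restricts to a splitting of any finite index subgroup $H$, and the problem is to find an analogue of the Rafi-Schleimer theorem for this restriction.

The free factor complex cannot satisfy one, because a fully irreducible automorphism can have a reducible lift. The closest positive result that we know is \cite[Proposition 5.2]{DT}. It concerns orbits of certain subgroups of $Out(F)$, and not a whole complex.

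\begin{prethm}[Dowdall-Taylor]
If a finitely generated subgroup of $Out(F)$ quasi-isometrically embeds in the co-surface graph of $F$, then the subgroup of $Out(H)$ that it induces quasi-isometrically embeds in the co-surface graph of $H$.
\end{prethm}

For the two splitting complexes we answer the question in the negative.

\begin{mainthm}\label{fail}
Let $H$ have index two in $F$. The restriction map $FS(F) \to FS(H)$ is not a quasi-isometric embedding. If $n \geq 4$, neither is $FZ(F) \to FZ(H)$.
\end{mainthm}

\subsection*{The Non-Filling Complex}
Two curves fill a surface if no curve is disjoint from both. Say that two free splittings of $F$ \emph{fill} if no splitting of $F$, over finitely generated subgroups of any rank, is compatible with both. The \emph{non-filling complex} $NF(F)$ has the free splittings as vertices, with an edge between two that do not fill. We write $Sp(F)$ for the graph of all splittings of $F$ over finitely generated subgroups, with an edge between compatible ones.

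Our main results are the following.

\begin{mainthm}\label{hyp}
The complex $NF(F)$ is hyperbolic, and fully irreducible elements of $Out(F)$ act on it loxodromically.
\end{mainthm}

\begin{mainthm}\label{covers}
Let $K = 40n\,(1+\lceil \log_2(3n-3) \rceil)$. If $H$ has index $q$ in $F$, then for all free splittings $S,T$ of $F$,
$$d_{NF(F)}(S,T) \leq Kq\,\big(d_{Sp(H)}(S,T)+1\big).$$
In particular $NF(F) \to NF(H)$ is a quasi-isometric embedding:
$$\frac{1}{2Kq}\, d_{NF(F)}(S,T) - \frac12 \leq d_{NF(H)}(S,T) \leq d_{NF(F)}(S,T).$$
In no rank can $Kq$ be replaced by a sublinear function of $q$.
\end{mainthm}

The case $q=1$ says that $NF(F)$ is undistorted in $Sp(F)$. Thus $Sp(F)$ has infinite diameter, although its edge groups have unbounded rank. We also get a statement involving only the familiar complexes.

\begin{cor}
There is $K' = K'(n)$ such that, for $H$ of index $q$ and free splittings $S,T$ of $F$,
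$$d_{FF(F)}(S,T) \leq K'q\,\big(d_{FZ(H)}(S,T)+1\big).$$
So every lift to $H$ of a power of a fully irreducible automorphism acts loxodromically on $FZ(H)$ and on $FS(H)$.
\end{cor}

The proof records progress along a folding path by nested segments, each containing translates of the next by a generating set of $F$. An Euler characteristic count produces such segments. By Schreier's lemma, $q$ consecutive steps for $F$ make one step for $H$. An argument modelled on the nesting lemma of Masur and Minsky \cite{MM} then shows that each step for $H$ costs a unit of distance in $Sp(H)$. For hyperbolicity we apply the criterion of Kapovich and Rafi \cite{KR} to folding paths, as Mann \cite{Mann} did for $FZ(F)$.

We do not decide whether covers induce quasi-isometric embeddings of co-surface graphs, or whether $K$ can be taken independent of $n$.

\section{A Hyperbolicity Condition for Graphs}

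We identify a complex with its 1-skeleton and give every edge length one. The following is proved in \cite[Section 2]{KR}.

\begin{thm}[Kapovich-Rafi]\label{kr}
Let $X$ and $Y$ be connected graphs with $X$ hyperbolic, and let $\rho : X \to Y$ be a Lipschitz map taking the vertices of $X$ onto those of $Y$. Suppose there is $M$ such that, whenever vertices $x,x'$ satisfy $d(\rho(x),\rho(x')) \leq 1$, the image of every geodesic from $x$ to $x'$ has diameter at most $M$. Then $Y$ is hyperbolic.
\end{thm}

\section{Splitting Complexes}

Let $G$ be a free group of finite rank at least three. A \emph{splitting} of $G$ is a minimal action without inversions on a simplicial tree with at least one edge and with finitely generated edge stabilizers. Splittings are considered up to equivariant homeomorphism, and $Aut(G)$ acts on them on the right by precomposition. The tree of a splitting is cocompact and is a union of axes. Conversely, a cocompact action on a tree without vertices of valence one is minimal.

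Two splittings are \emph{compatible} if both are obtained from one $G$-tree by equivariantly collapsing edges. A splitting is \emph{free} if its edge stabilizers are trivial, and \emph{cyclic} if they are trivial or cyclic. We take $FS(G) \subset FZ(G) \subset Sp(G)$ to be the subgraphs spanned by the free and the cyclic splittings. These models are equivariantly quasi-isometric to those of \cite{HM} and \cite{Mann}. For free splittings,
$$d_{Sp} \leq 2\, d_{NF} \leq 2\, d_{FS}.$$
Restriction to a finite index subgroup preserves compatibility, so it is 1-Lipschitz for each of $FS$, $FZ$, $NF$ and $Sp$.

A free splitting is sent to $FF(F)$ by taking a nontrivial vertex group of a one-edge collapse. This is coarsely well defined and coarsely Lipschitz on $FS(F)$, and it gives the meaning of $d_{FF(F)}(S,T)$.

\begin{lemma}\label{ff}
The map $NF(F) \to FF(F)$ is coarsely Lipschitz.
\end{lemma}

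\begin{proof}
Let $U$ be compatible with the free splittings $S$ and $T$. After collapsing, $U$ has one orbit of edges, with stabilizer $C$. If $C$ is trivial then $d_{FS}(S,T) \leq 2$. Otherwise, $C$ fixes an edge in a common refinement of $U$ and $S$, so it fixes a point of $S$. Likewise it fixes a point of $T$. Hence one-edge collapses of $S$ and $T$ have vertex groups containing $C$. Their intersection is a nontrivial free factor contained in both.
\end{proof}

\section{Folding Paths}

A free splitting of $F$ is \emph{proper} if the action is free. Unless we say otherwise, the vertices of a proper splitting are its branch points. It then has at most $2n-2$ orbits of vertices, and between $n$ and $3n-3$ orbits of edges.

Let $f : S \to T$ be an equivariant map of proper splittings that is injective on each edge. Two directions at a point of $S$ are in the same \emph{gate} if $f$ sends them to the same direction. The map is \emph{foldable} if every vertex has at least three gates. A foldable map takes vertices to vertices, and so takes each edge to a segment made of whole edges.

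\begin{thm}[Handel-Mosher \cite{HM}]\label{hm}
The complex $FS(F)$ is hyperbolic. Moreover:
\begin{enumerate}
\item Given free splittings $S$ and $T$, there are proper splittings $S'$ and $T'$, at distance at most $2$ from $S$ and $T$ respectively, and a foldable map $S' \to T'$.
\item Every foldable map factors as a \emph{folding path} $T_0 \to T_1 \to \cdots \to T_N$. In it all composites $T_i \to T_j$ are foldable, and $d_{FS}(T_i,T_{i+1}) \leq 2$.
\item Folding paths are unparametrized quasi-geodesics in $FS(F)$, with constants depending only on $n$.
\end{enumerate}
\end{thm}

\subsection*{Linked edges}
Let $f : S \to T$ be foldable, and let $\mathcal E$ be a nonempty $F$-invariant set of edges of $T$. Two members of $\mathcal E$ are \emph{linked} if they lie in the image of a single edge of $S$. The trees $U_i$ in the next proof are skeleta of transverse coverings, in the sense of Guirardel \cite{G1}.

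\begin{prop}\label{link}
If $d_{NF(F)}(S,T) \geq 6n$, then the equivalence relation on $\mathcal E$ generated by linking has only one class.
\end{prop}

\begin{proof}
Call the classes \emph{colors}, and suppose that there are at least two. The linked pairs fall into finitely many $F$-orbits. So the stabilizer of a color acts freely and cocompactly on a connected graph, and is finitely generated.

Subdivide $S$ so that $f$ takes edges to edges, and factor $f$ into Stallings folds \cite{St}:
$$S = Y_0 \to Y_1 \to \cdots \to Y_k = T.$$
Each fold equivariantly identifies two edges $e_1 = [u,v_1]$ and $e_2 = [u,v_2]$. As $F$ acts freely on $T$, the vertices $v_1$ and $v_2$ are in different orbits. Every vertex of $Y_i$ has at least two gates for the map to $T$, so $Y_i$ is minimal. Folding only the first halves of $e_1$ and $e_2$ gives a tree that collapses to both $Y_i$ and $Y_{i+1}$.

An edge of $Y_i$ that maps into $\mathcal E$ receives the color of its image. Remove the interiors of the colored edges, and call the remaining components \emph{blocks}. Collapsing the blocks gives a free splitting $\bar Y_i$, and $\bar Y_i$ is compatible with $\bar Y_{i+1}$. A block is \emph{mixed} if it meets edges of two different colors. Since $Y_i$ is connected, mixed blocks exist. A \emph{region} is a class of colored edges under the equivalence relation generated by having the same color and meeting a common block.

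Let $U_i$ be the bipartite graph on the mixed blocks and the regions, in which a block is joined to each region that it meets. We claim that $U_i$ is a splitting compatible with $\bar Y_i$. Replace each mixed block, a vertex of $\bar Y_i$, by a star with one arm for each color that it meets. Reattach the edges of each color at the tip of their arm. The result is a cocompact tree without vertices of valence one. Collapsing the arms gives $\bar Y_i$, and collapsing the other edges gives $U_i$. The stabilizer of an arm is the intersection of the stabilizers of a block and a color, so it is finitely generated by Howson's theorem \cite{Ho}. This proves the claim.

Call a block \emph{special} if it is mixed or has nontrivial stabilizer. Let $W_i \subset F \backslash Y_i$ be the image of the special blocks. It is a nonempty subgraph of a connected graph of rank $n$, so $\chi(W_i) \geq 1-n$. A mixed block of $Y_0$ contains a branch point, because the colored edges inside one original edge of $S$ all have the same color. Therefore $\chi(W_0) \leq 2n-2$.

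Consider one fold. If $e_1$ and $e_2$ are uncolored, then neither $U_i$ nor $\chi(W_i)$ changes. Suppose that they are colored, so that they lie in the same region. Let $Z_1$ and $Z_2$ be the blocks containing $v_1$ and $v_2$. The fold joins $gZ_1$ to $gZ_2$ for each $g \in F$. There are three cases.

\emph{Case 1: both blocks are special.} Then $W_{i+1}$ is $W_i$ with two vertices identified, so $\chi$ drops by one.

\emph{Case 2: one block, say $Z_1$, is not special, and $Z_2$ is not a translate of it.} Since $Z_1$ has trivial stabilizer, each new block consists of one translate $gZ_2$ together with the blocks $hZ_1$ for which $hZ_2 = gZ_2$. Every colored edge meeting $hZ_1$ is in the region of $he_2$, and $he_2$ already meets $gZ_2$. So no regions merge, and the new block has the same stabilizer and meets the same regions as $gZ_2$. Neither $U_i$ nor $\chi(W_i)$ changes.

\emph{Case 3: $Z_1$ is not special and $Z_2$ is a translate of it.} Each new block is a union of unmixed blocks, all of which meet the same region. It is unmixed and has infinite cyclic stabilizer. Again neither $U_i$ nor $\chi(W_i)$ changes.

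So Case 1 occurs at most $3n-3$ times. These folds cut the sequence into at most $3n-2$ runs. Within a run all the $\bar Y_i$ are compatible with the same splitting, so they are pairwise at distance at most one in $NF(F)$. Since $\bar Y_0$ and $\bar Y_k$ are collapses of $S$ and $T$,
$$d_{NF(F)}(S,T) \leq 2 + (3n-2) + (3n-3) < 6n. \qedhere$$
\end{proof}

\subsection*{Chains}
Let $f : S \to T$ be foldable. A \emph{chain of length $m$} for $f$ consists of nondegenerate edge paths $\alpha_0, \ldots, \alpha_m$ in $T$ and finite sets $P_0, \ldots, P_{m-1} \subset F$ such that
\begin{itemize}
\item $\alpha_0$ is the image of an edge of $S$;
\item each $P_j$ contains $1$ and generates $F$;
\item $p\,\alpha_{j+1} \subset \alpha_j$ for all $p \in P_j$.
\end{itemize}
Put $\beta = 1 + \lceil \log_2(3n-3) \rceil$. The first half of the next proof is a weak form, for $NF(F)$, of the Two Over All theorem of \cite{HM2}.

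\begin{prop}\label{chain}
Let $T_0 \to \cdots \to T_N$ be a folding path. There is a chain for $T_0 \to T_N$, of some length $m$, such that $d_{NF(F)}(T_0,T_t) \leq 7n\beta(m+1)$ for all $t$.
\end{prop}

\begin{proof}
Let $t_0 = 0$, and let $t_{i+1}$ be the first index after $t_i$ at which the distance from $T_{t_i}$ in $NF(F)$ is at least $6n$. Suppose that the process stops at $t_M$, and write $X_i = T_{t_i}$. Every $T_t$ is within $(6n+1)(M+1)$ of $T_0$. The stated bound therefore holds with $m = \lfloor M/\beta \rfloor$.

Say that an edge \emph{covers} an edge of a later tree if its image contains a translate of that edge. Covering is transitive. Apply Proposition \ref{link} to $X_i \to X_{i+1}$ with $\mathcal E$ a union of two orbits. It shows that any two edges of $X_{i+1}$ are covered by one edge of $X_i$. By induction, any $2^k$ edges of $X_{i+k}$ are covered by one edge of $X_i$. So for $j < m$ there is an edge $E_j$ of $X_{j\beta}$ that covers every edge of $X_{j\beta+\beta-1}$. Let $E_m$ be any edge of $X_{m\beta}$.

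Let $P_j$ be the set of $g \in F$ such that $gE_{j+1}$ lies in the image of $E_j$. Apply Proposition \ref{link} to $X_{j\beta+\beta-1} \to X_{j\beta+\beta}$ with $\mathcal E = F E_{j+1}$. If $gE_{j+1}$ and $g'E_{j+1}$ are linked, then both lie in the image of one translate of $E_j$, so $g^{-1}g' \in P_j^{-1}P_j$. There is only one class, so $P_j^{-1}P_j$ generates $F$. This property is unaffected by translating $E_j$ or $E_{j+1}$. Translating $E_1, E_2, \ldots$ in turn, we arrange that $1 \in P_j$ for every $j$. Now let $\alpha_j$ be the image of $E_j$ in $T_N$.
\end{proof}

\section{The Depth of a Splitting}

Throughout this section $H$ has index $q$ in $F$, and $f : S \to T$ is a foldable map of proper splittings of $F$ with a chain of length $m$. Each edge of $T$ divides the space of ends $\partial T$ into two open sets, its \emph{halves}. The halves form a basis for the topology of $\partial T$.

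\begin{lemma}\label{walls}
Each edge $\varepsilon$ of a splitting $U$ of $H$ determines, $H$-equivariantly, a pair of disjoint nonempty open sets $\varepsilon^+, \varepsilon^- \subset \partial T$ with dense union. If $\varepsilon$ and $\varepsilon'$ are edges of compatible splittings, then one of the four sets $\varepsilon^\pm \cap \varepsilon'^{\pm}$ is empty.
\end{lemma}

\begin{proof}
Choose an $H$-equivariant map from the vertices of $T$ to the vertices of $U$. Label each vertex of $T$ by $+$ or $-$, according to the side of $\varepsilon$ containing its image. The stabilizer $C$ of $\varepsilon$ is finitely generated and has infinite index. So its limit set $\partial C$ is closed and nowhere dense in $\partial T$.

The edges whose endpoints have different labels form finitely many $C$-orbits. Hence the label is constant near each end outside $\partial C$, and this partitions $\partial T \setminus \partial C$ into open sets $\varepsilon^+$ and $\varepsilon^-$. Another equivariant map changes the labels on only finitely many $C$-orbits of vertices, so it gives the same partition.

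Choose $g \in H$ whose axis in $U$ contains $\varepsilon$. No nontrivial power of $g$ lies in $C$, so the fixed points of $g$ in $\partial T$ are outside $\partial C$. They have opposite labels, so both sets are nonempty. For the last statement, choose the maps to factor through a common refinement. Given two edges of a tree, some side of the first is disjoint from some side of the second.
\end{proof}

If $U$ is the restriction of a proper splitting of $F$, then $\varepsilon^\pm$ are the two halves of $\varepsilon$ under the equivariant identification $\partial U = \partial T$.

Let $K(\varepsilon)$ be the set of edges $e$ of $T$ such that each half of $e$ meets both $\varepsilon^+$ and $\varepsilon^-$. These are the edges that cross $\varepsilon$, as in Scott and Swarup \cite{SS} and in Guirardel's core \cite{G2}. The \emph{depth} $D(U)$ is the least $j \leq m$ such that $K(\varepsilon)$ contains an $F$-translate of $\alpha_j$ for some edge $\varepsilon$ of $U$. If there is no such $j$, put $D(U) = \infty$. No edge of $T$ crosses an edge of $T$, so $D(T) = \infty$.

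\begin{lemma}\label{start}
If $m \geq 1$, then $D(S) \leq 1$.
\end{lemma}

\begin{proof}
Write $\alpha_0 = f(E)$, and choose an edge $\varepsilon$ of $S$ outside the $F$-orbit of $E$. For $g \in F$, let $c(g) \in \{+,-\}$ be the side of $\varepsilon$ containing $gE$.

Extend $gE$ in both directions, leaving each vertex through a gate other than the one by which we arrived. There are at least two such gates, so we can always avoid $\varepsilon$. We obtain a line on which $f$ is injective. Its image contains $g\alpha_0$ and has both ends in $\varepsilon^{c(g)}$. So both halves of each edge of $g\alpha_0$ meet $\varepsilon^{c(g)}$.

The function $c$ is not constant and $P_0$ generates $F$. Hence $c(g) \neq c(gp)$ for some $g \in F$ and $p \in P_0$. The segment $gp\,\alpha_1$ lies in both $g\alpha_0$ and $gp\,\alpha_0$, and therefore in $K(\varepsilon)$.
\end{proof}

The index enters only through the next lemma.

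\begin{lemma}\label{schreier}
Let $Q_1, \ldots, Q_q$ be generating sets of $F$, each containing $1$, and let $\Pi = Q_1 \cdots Q_q$. Every subgroup $L$ of index $q$ is generated by $L \cap \Pi\,\Pi^{-1}$.
\end{lemma}

\begin{proof}
The sets $LQ_1 \cdots Q_i \subset L \backslash F$ increase with $i$. If one equals the next, then it is invariant under a generating set, and so it is all of $L \backslash F$. Hence $Q_1 \cdots Q_{q-1}$ contains a right transversal for $L$, which we take to include $1$. By Schreier's lemma, $L$ is generated by the elements $(rp)\,\overline{rp}^{\,-1}$. Here $r$ is in the transversal, $p \in Q_q$, and the bar denotes the representative of a coset. Both $rp$ and $\overline{rp}$ lie in $\Pi$.
\end{proof}

\begin{lemma}\label{nest}
Let $U$ and $U'$ be compatible splittings of $H$. If $D(U) \leq j$ and $j+q \leq m$, then $D(U') \leq j+q$.
\end{lemma}

\begin{proof}
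The segments of a chain are nested, so $g\alpha_j \subset K(\varepsilon)$ for some $g \in F$ and some edge $\varepsilon$ of $U$. Fix an edge $\eta$ of $U'$, and suppose that $K(\eta)$ contains no $F$-translate of $\alpha_{j+q}$.

For each $h \in H$, Lemma \ref{walls} gives a sign $c(h)$ such that one of $(h\varepsilon)^\pm$ is disjoint from $\eta^{-c(h)}$. Each half of an edge of $hg\alpha_j$ meets that one of $(h\varepsilon)^\pm$ in a nonempty open set. Since $\eta^+ \cup \eta^-$ is dense, we conclude:
\begin{equation}\label{side}
\text{both halves of each edge of } hg\alpha_j \text{ meet } \eta^{c(h)}.
\end{equation}
Suppose that $hg\alpha_j$ and $h'g\alpha_j$ contain a common translate of $\alpha_{j+q}$. That translate has an edge outside $K(\eta)$, so \eqref{side} forces $c(h) = c(h')$.

Put $\Pi = P_j \cdots P_{j+q-1}$, so that $\pi\alpha_{j+q} \subset \alpha_j$ for all $\pi \in \Pi$. If $h^{-1}h' \in g\,\Pi\,\Pi^{-1}g^{-1}$, then $hg\pi = h'g\pi'$ for some $\pi,\pi' \in \Pi$, and so $c(h) = c(h')$. By Lemma \ref{schreier}, applied to $L = g^{-1}Hg$, the set $H \cap g\,\Pi\,\Pi^{-1}g^{-1}$ generates $H$. Thus $c(h)$ is a constant $c$.

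The nonempty open set $\eta^{-c}$ contains all the ends of some half-tree of $T$. As $H$ acts cocompactly, this half-tree contains an edge of some $hg\alpha_j$. One half of that edge lies in $\eta^{-c}$, which contradicts \eqref{side}.
\end{proof}

\begin{prop}\label{lower}
If $f : S \to T$ has a chain of length $m$, then $m \leq q\, d_{Sp(H)}(S,T)$.
\end{prop}

\begin{proof}
Let $\ell = d_{Sp(H)}(S,T)$, and suppose that $1 + q\ell \leq m$. Start with Lemma \ref{start} and apply Lemma \ref{nest} along a geodesic from $S$ to $T$. This gives $D(T) \leq 1 + q\ell$, whereas $D(T) = \infty$.
\end{proof}

\section{Covers and Hyperbolicity of $NF(F)$}

\begin{proof}[Proof of Theorem \ref{covers}]
Given $S$ and $T$, take $S' \to T'$ and a folding path as in Theorem \ref{hm}, and a chain of length $m$ as in Proposition \ref{chain}. Let $\ell = d_{Sp(H)}(S,T)$. Proposition \ref{lower} gives $m \leq q(\ell+4)$. Therefore
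$$d_{NF(F)}(S,T) \leq 4 + 7n\beta\big(q(\ell+4)+1\big) \leq 40n\beta\, q\,(\ell+1).$$
The inequalities for $NF(H)$ follow from $d_{Sp(H)} \leq 2d_{NF(H)} \leq 2d_{NF(F)}$. Optimality is Proposition \ref{sharp} below.
\end{proof}

The Corollary follows from Lemma \ref{ff} and $d_{Sp(H)} \leq d_{FZ(H)} \leq d_{FS(H)}$, since fully irreducible elements act loxodromically on $FF(F)$ by \cite{BF}.

\begin{proof}[Proof of Theorem \ref{hyp}]
We apply Theorem \ref{kr} to the map $FS(F) \to NF(F)$, which is 1-Lipschitz and is the identity on vertices. Let $S$ and $T$ be at distance at most one in $NF(F)$. Take $S' \to T'$, a folding path and a chain as in the previous proof.

We have $d_{Sp(F)}(S',T') \leq 6$, so Proposition \ref{lower} with $H=F$ gives $m \leq 6$. By Proposition \ref{chain}, the whole folding path lies within $49n\beta$ of $S'$ in $NF(F)$. By Theorem \ref{hm} and the stability of quasi-geodesics, every geodesic from $S$ to $T$ in $FS(F)$ lies in a uniform neighborhood of the folding path. Its image in $NF(F)$ therefore has uniformly bounded diameter, and $NF(F)$ is hyperbolic.

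The statement about fully irreducible elements follows from Lemma \ref{ff} and \cite{BF}.
\end{proof}

\section{The Free and Cyclic Splitting Complexes}

The remaining results use one explicit automorphism. Let $G$ be free on $c_1, \ldots, c_r, x, y$, where $r \geq 1$, and let $R$ be its Cayley tree. Put
$$u = (x c_1 x c_1^{-1})(x c_2 x c_2^{-1}) \cdots (x c_r x c_r^{-1})\, x^2,$$
and define $\psi \in Aut(G)$ by
$$\psi(c_i) = c_i, \qquad \psi(x) = xyu, \qquad \psi(y) = yu.$$
The splitting \emph{dual} to a letter of a basis is the one obtained from the Cayley tree by collapsing the edges labelled by all other letters. It is fixed by any automorphism that fixes this letter and preserves the subgroup generated by the others.

\begin{lemma}\label{psi}
For all $k \geq 0$, we have $d_{Sp(G)}(R, R\psi^k) \geq k$.
\end{lemma}

\begin{proof}
In the words $\psi^k(x)$ and $\psi^k(y)$ obtained by substitution, $x$ and $y$ occur only positively, and no two letters $c_i^{\pm1}$ are adjacent. So these words are reduced. They begin with $x$ and $y$ respectively. Hence the map $R \to R\psi^k$ sending the vertex $g$ to $\psi^k(g)$ is foldable, with $x$, $y$ and $c_1$ in different gates.

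Let $P$ be the set of prefixes of $\psi(x)$ that are followed by the letter $x$. It contains $1$. The quotients of consecutive prefixes in $P$ are $xy$, the $xc_i^{\pm 1}$, and $x$, so $P$ generates $G$. Let $\alpha_j$ be the path from the vertex $1$ that spells $\psi^{k-j}(x)$, and let $P_j = \psi^{-j-1}(P)$. These form a chain of length $k$, and Proposition \ref{lower} applies with $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Choose a basis of $F$ in which one letter $b$ lies outside $H$ and all the others lie in $H$. Let $x$ and $y$ be two of the others, and write $F = B * \langle x,y \rangle$, where $B$ is generated by the remaining letters. Put $C = B \cap H$ and $A = C * \langle x,y \rangle$. Use a basis $c_1, \ldots, c_r$ of $C$ to define $\psi \in Aut(A)$ as above. It extends to $\phi \in Aut(F)$ fixing $B$ pointwise. Let $S$ be the splitting of $F$ dual to $x$.

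We first show that $S\phi^k$ moves away from $S$. Let $U$ be a free splitting of $F$, or a cyclic splitting if $n \geq 4$. Suppose that $A$ fixes a vertex $v$ of $U$. Since $C$ has finite index in $B$, the group $B$ fixes a vertex $v'$, and $C$ fixes the segment $[v,v']$. But $C$ is nontrivial, and it is not cyclic if $n \geq 4$. So $v=v'$ and $F$ fixes $v$, which is impossible.

Thus $A$ has a minimal subtree $U_A$ in $U$, and $U_A$ is a splitting of $A$. The assignment $U \mapsto U_A$ preserves compatibility. Moreover $S_A$ is the splitting of $A$ dual to $x$, and $(S\phi^k)_A = S_A\psi^k$. By Lemma \ref{psi}, the distance from $S$ to $S\phi^k$ is at least $k-2$ in $FS(F)$. If $n \geq 4$, the same holds in $FZ(F)$.

Now we pass to $H$. It has the basis $c_1, \ldots, c_r, x, y, x', y'$, where $x' = bxb^{-1}$ and $y' = byb^{-1}$. Since $C$ is normal in $B$, the words $\phi(x')$ and $\phi(y')$ lie in $C * \langle x',y' \rangle$. So $\phi|_H$ is a product of commuting automorphisms $\phi_1$ and $\phi_2$, where $\phi_1$ agrees with $\phi$ on $A$ and fixes $x'$ and $y'$, while $\phi_2$ fixes $A$.

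Let $S_1$ and $S_2$ be the splittings of $H$ dual to $x$ and $x'$. They are the two one-edge collapses of $S|_H$. Also $\phi_2$ fixes $S_1$, and $\phi_1$ fixes $S_2$. Therefore $S_1\phi^k = S_1\phi_1^k$ is compatible with $S_2\phi_1^k = S_2$, and
$$S|_H, \quad S_2, \quad S_1\phi^k, \quad (S\phi^k)|_H$$
is a path of length at most three in $FS(H) \subset FZ(H)$, for every $k$.
\end{proof}

These examples also separate $NF(F)$ from its neighbors. By Theorem \ref{covers}, $\phi$ has bounded orbits in $NF(F)$, although it is loxodromic on $FZ(F)$ when $n \geq 4$. With $G = F$, the automorphism $\psi$ is loxodromic on $NF(F)$, although it fixes the free factor $\langle c_1 \rangle$.

\section*{Remark}

It remains to show that the dependence on the index in Theorem \ref{covers} is the right one. Take $G = F$ in the definition of $\psi$, so that $r = n-2$.

\begin{prop}\label{sharp}
Let $k \geq 1$ and $q = 4k+3$. There is a subgroup $H$ of index $q$ such that
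$$d_{NF(F)}(R,R\psi^k) \geq k/2 \qquad \text{and} \qquad d_{FS(H)}(R,R\psi^k) \leq 3.$$
\end{prop}

\begin{proof}
The first inequality follows from Lemma \ref{psi}. Let $H$ be the kernel of the map $F \to \Z/q$ that sends $c_1$ to $1$ and the other letters to $0$. A basis of $H$ consists of $c_1^q$ and the elements $z_i = c_1^i z c_1^{-i}$, where $0 \leq i < q$ and $z$ is a letter other than $c_1$. Read indices modulo $q$. In this basis, $u_i = c_1^i u c_1^{-i}$ involves no $y_j$, and it involves $x_j$ only for $j = i, i+1$.

Consider the automorphisms $\sigma_i : y_i \mapsto y_iu_i$ and $\tau_i : x_i \mapsto x_iy_i$ of $H$, each fixing the other basis letters. We call them \emph{moves of index $i$}. The $\sigma_i$ commute with each other, as do the $\tau_i$, and $\psi|_H = (\prod \sigma_i)(\prod \tau_i)$. So $\psi^k|_H$ is a product of $2k$ layers of commuting moves. Any two moves whose indices differ by more than one commute. The splitting $X_j$ dual to $x_j$ is fixed by every move whose index is not $j-1$ or $j$.

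We claim that the first $s$ layers take $X_0$ to $X_0\theta_s$, where $\theta_s$ is a product of moves with indices in $[-s,s]$. Indeed, the moves of the next layer with indices outside $[-s-1,s+1]$ commute with $\theta_s$ and fix $X_0$, so they may be dropped.

Thus $X_0\psi^k = X_0\theta_{2k}$. For $j = 2k+2$, neither $j-1$ nor $j$ lies in $[-2k,2k]$ modulo $q$, so $\theta_{2k}$ fixes $X_j$. Hence $X_0\psi^k$ is compatible with $X_j\theta_{2k} = X_j$. Finally, $X_j$ is a collapse of $R|_H$, and $X_0\psi^k$ is a collapse of $(R\psi^k)|_H$.
\end{proof}

\end{document}
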